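\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\obj}{\mathrm{obj}}
\newcommand{\sd}{\mathbin{\Delta}}
\newcommand{\cC}{\mathcal{C}}

\title{\Large Min-Max Correlation Clustering via Pivot Certificates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\small
Cao, Roche, and Su showed that min-max correlation clustering on complete
graphs can be $(3+\epsilon)$-approximated in nearly linear time, in the
sublinear-memory MPC model, and in one semi-streaming pass. We give a short,
self-contained proof of all three results.

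The proof rests on a certificate that involves one pivot per cluster: the
cluster is close to the pivot's neighborhood, and so is the neighborhood of
each of its members. The certificate gives the ratio by one triangle
inequality, and a streaming algorithm can check it from data that it already
holds. The structural theorem of the earlier proof becomes a short computation
with no case analysis on neighborhood intersections. As a by-product, the
sequential time drops by a factor of $\log n$, and the number of MPC rounds no
longer depends on $\epsilon$.
\end{abstract}

\section{Introduction}

An instance of correlation clustering~\cite{BBC04} marks every pair of $n$
vertices as positive or negative. A partition of the vertices \emph{disagrees}
with each positive pair that it splits and each negative pair that it keeps
together. The min-max version, due to Puleo and Milenkovic~\cite{PM18}, asks
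for a partition in which the largest number of disagreements at any one vertex
is as small as possible. We write $G=(V,E^+)$ for the graph of positive pairs
and $m=|E^+|$.

Rounding a linear program gave ratios of $48$~\cite{PM18}, $7$~\cite{CGS17},
and $5$~\cite{KMZ19}. Davies, Moseley, and Newman~\cite{DMN23} found a
combinatorial $40$-approximation, and Heidrich, Irmai, and Andres~\cite{HIA24}
a combinatorial $4$-approximation. Cao, Roche, and Su~\cite{CRS25} then reached
$3+\epsilon$ in three models of computation. Their proof goes through a case
analysis of how three neighborhoods intersect. Their MPC algorithm calls
another approximation algorithm, and their streaming algorithm needs an
analysis of its own. One may therefore ask:

\begin{quote}
Is there one short argument that gives the ratio $3+\epsilon$ in all three
models?
\end{quote}

We give such an argument. It proves the following form of the main theorem
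of~\cite{CRS25}.

\begin{theorem}\label{thm:main}
Let $0<\epsilon\le 1$ and $0<\delta<1$ be constants, and let $\OPT$ be the
optimal value of the instance $G$. Randomized algorithms find a clustering
$\cC$ with $\obj(\cC)\le(3+\epsilon)\OPT$ w.h.p.\footnote{That is, with
probability at least $1-n^{-c}$, where $c$ is any constant fixed in advance.}
within each of the following bounds.
\begin{enumerate}
\item (Sequential model) $O(m\log n/\epsilon^2)$ time.
\item (MPC model) $O(1/\delta)$ rounds, $O(n^\delta)$ memory per machine, and
$O(m\log n/\epsilon^2)$ memory in total.
\item (Semi-streaming model) One pass and $O(n\log n/\epsilon^2)$ space.
\end{enumerate}
\end{theorem}

The bounds in~\cite{CRS25} are $O(m\log^2 n/\epsilon^2)$ time and, for constant
$\delta$, $O(\log(1/\epsilon))$ rounds, with the same memory and space. We also
recover their exact ratio of $3$, for which they use $O(mD\log D\log n)$ time.

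\begin{corollary}\label{cor:exact}
If $G$ has maximum degree $D$, a $3$-approximate clustering can be computed
deterministically in $O(mD)$ time.
\end{corollary}

\subsection{Additional Related Works}

Before~\cite{CRS25}, Cao, Li, and Ye~\cite{CLY25} obtained ratio $63.3$ in
nearly linear time and ratio $360$ in $O(1)$ MPC rounds. The $3$-approximation
is also the subject of Roche's thesis~\cite{Roche25}. Rao et al.~\cite{RSDON26}
extend the neighborhood approach to instances with randomly deleted pairs, and
report $3$ as the best known ratio on complete graphs. For the total number of
disagreements, neighborhood comparisons drive the MPC algorithm of Cohen-Addad
et al.~\cite{CLMNPT21} and the streaming algorithm of Assadi and
Wang~\cite{AW22}.

\subsection{Technical Overview}

The outline of the algorithm comes from~\cite{CRS25}, which builds
on~\cite{HIA24}. Guess a bound $\phi\ge\OPT$. Call a vertex high if its
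neighborhood is larger than about $3\phi$, and call two vertices similar if
their neighborhoods differ in at most about $2\phi$ elements. Group the high
vertices as the optimum does, add to each group the similar neighbors of a
pivot, and leave the rest as singletons. Below we say what changes. Section
numbers of~\cite{CRS25} refer to its arXiv version.

\paragraph{The Approximation Ratio}
The central structural fact of~\cite{CRS25} is \emph{no stealing}: if an
optimal cluster $C$ has a high vertex, then no high vertex $v\notin C$ is
similar to a member of $C$. We prove it by comparing $N[v]$ with $C$ itself.
Since $v$ is adjacent to less than half of $C$, the distance from $N[v]$ to $C$
is at least $|N[v]|$, and the triangle inequality finishes the proof. This
replaces Sections~3.1 and~3.2 of~\cite{CRS25}.

We then charge every vertex of an output cluster through the pivot. It suffices
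that the pivot's neighborhood is within $\phi$ of the cluster and that all
members are similar to the pivot. The first condition follows from a pair of
inclusions that also underlies Section~3.4 of~\cite{CRS25}. Unlike that proof,
ours never bounds the distance between an output cluster and an optimal one.

\paragraph{Efficient Implementations}
As in~\cite{CRS25}, similarity is tested by random projection, and identifiers
are passed along paths of length two. Our variant of their token count is to
take the $(\phi+1)$-st smallest identifier received. After the distances along
edges have been estimated once, a guess costs only $O(m)$ time and memory. We
can thus run a geometric sequence of guesses side by side. This makes the
binary search unnecessary, and with it the $360$-approximation that starts the
search in their MPC algorithm.

\paragraph{Single-Pass Semi-Streaming}
Following~\cite{CRS25}, we use the sampling of Assadi and Wang~\cite{AW22} to
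store the neighborhoods of a few vertices, and we try these vertices as pivots.
The difficulty is to recognize a good one. In~\cite{CRS25} the cost of every
vertex in each trial cluster is estimated with a second random projection,
which must be shown independent of the clusters tested. The certificate removes
this step, because it refers only to the pivot's stored neighborhood and to
pairwise similarity. The analysis of the ratio is then shared by all three
models.

\section{Preliminaries}

Let $V=\{1,\dots,n\}$, and let $N[v]$ consist of $v$ and its neighbors in $G$.
The size of the symmetric difference satisfies the triangle inequality
$|A\sd C|\le|A\sd B|+|B\sd C|$.

\begin{definition}
A \emph{clustering} $\cC$ is a partition of $V$, and $\cC_v$ is its part
containing $v$. The number of disagreements at $v$ is
$\rho_\cC(v)=|N[v]\sd\cC_v|$. We set $\obj(\cC)=\max_v\rho_\cC(v)$ and
$\OPT=\min_\cC\obj(\cC)$.
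\end{definition}

Throughout, $\cC^*$ is one fixed optimal clustering. For the bounds stated in
terms of $m$ we assume that no vertex is isolated, so that $n\le2m$. Isolated
vertices can be set aside as singletons, since this increases no disagreement
count. Memory is measured in words of $O(\log n)$ bits.

\paragraph{The MPC Model}
The input is spread over machines with $O(n^\delta)$ words each. In a round,
every machine computes locally and then sends and receives $O(n^\delta)$ words.
We use the standard fact that $M\le\mathrm{poly}(n)$ records can be sorted, and
their prefix sums computed, in $O(1/\delta)$ rounds and $O(M)$ total memory
w.h.p.~\cite{GSZ11}.

\paragraph{The Semi-Streaming Model}
The edges of $G$ arrive once each, in an arbitrary order fixed in advance. The
algorithm must output a clustering after the last edge.

\section{Algorithm}\label{sec:alg}

Fix an integer guess $\phi\ge0$ and an error parameter $0\le\eta\le1$.

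\begin{definition}
A \emph{similarity relation} is a symmetric relation $\sim$ on $V$ such that
\[
|N[u]\sd N[v]|\le2\phi\quad\Longrightarrow\quad u\sim v
\quad\Longrightarrow\quad|N[u]\sd N[v]|\le(2+\eta)\phi .
\]
\end{definition}

Fix such a relation. As noted in~\cite[Lemma~1]{HIA24}, the triangle inequality
through a cluster gives the following.
\begin{equation}\label{eq:same}
\text{If $\OPT\le\phi$, then any two vertices in one cluster of $\cC^*$ are
similar.}
\end{equation}

\begin{definition}
A vertex $v$ is \emph{high} if $|N[v]|>(3+\eta)\phi$, and \emph{low} otherwise.
A cluster of $\cC^*$ is \emph{heavy} if it has a high vertex. A partition of
$V$ into \emph{regions} is \emph{separating} if every heavy cluster lies inside
a region and no region contains two heavy clusters.
\end{definition}

\begin{definition}
A vertex $y$ \emph{certifies} a set $S$ if $|N[y]\sd S|\le\phi$ and $w\sim y$
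for all $w\in S$.
\end{definition}

\paragraph{Algorithm Description}
Algorithm~\ref{alg:main} splits $V$ into regions and cuts at most one cluster
out of each. (Regions take the place of the candidate sets in the streaming
algorithm of~\cite{CRS25}.) The models differ only in how the regions and the
pivots are chosen.

\begin{algorithm}[ht]
\caption{\textsc{ClusterByRegions}$(G,\phi,\eta)$}\label{alg:main}
\begin{enumerate}
\item Partition $V$ into regions. Call a region \emph{active} if it has a high
vertex.
\item For each active region $P$, choose a pivot $y$ and form the cluster
\[
S(P,y)=\{w\in P: w\text{ is high}\}\ \cup\ \{w\in P\cap N[y]: w\sim y\}.
\]
\item Make every remaining vertex a singleton.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:cert}
Algorithm~\ref{alg:main} has the following properties.
\begin{enumerate}
\item[(a)] If every pivot certifies its cluster, then the output $\cC$ has
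$\obj(\cC)\le(3+\eta)\phi$.
\item[(b)] Suppose that $\OPT\le\phi$ and the partition is separating. Then the
high vertices of an active region $P$ lie in a single heavy cluster
$C\subseteq P$, and every $y\in C$ certifies $S(P,y)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) A vertex $v$ left for Step~3 is low, so
$\rho_\cC(v)=|N[v]|-1\le(3+\eta)\phi$. A vertex $w$ in a cluster $S$ certified
by $y$ has
\[
\rho_\cC(w)=|N[w]\sd S|\le|N[w]\sd N[y]|+|N[y]\sd S|\le(2+\eta)\phi+\phi .
\]

(b) The first claim holds by the definition of a separating partition. Let
$y\in C$ and $S=S(P,y)$. By~\eqref{eq:same}, all of $C$ is similar to $y$.
Hence all of $S$ is similar to $y$, and
\[
N[y]\cap C\ \subseteq\ S\ \subseteq\ N[y]\cup C .
\]
These inclusions give $N[y]\sd S\subseteq N[y]\sd C$, and the latter set has at
most $\phi$ elements.
\end{proof}

\subsection{No Stealing and the Choice of Regions}

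It remains to find a separating partition.

\begin{lemma}[No stealing]\label{lem:steal}
Suppose that $\OPT\le\phi$, and let $C$ be a heavy cluster. Then $|C|>2\phi$.
Moreover, for every $w\in C$ and every high vertex $v$, we have $v\sim w$ if
and only if $v\in C$.
\end{lemma}

\begin{proof}
A high vertex $u\in C$ gives $|C|\ge|N[u]|-\phi>2\phi$. If $v\in C$, then
$v\sim w$ by~\eqref{eq:same}. If $v\notin C$, then every vertex of $N[v]\cap C$
is a disagreement at $v$, so $|N[v]\cap C|\le\phi<|C|/2$. Therefore
\[
|N[v]\sd C|=|N[v]|+|C|-2|N[v]\cap C|\ \ge\ |N[v]|\ >\ (3+\eta)\phi .
\]
Since $|N[w]\sd C|\le\phi$, we get $|N[v]\sd N[w]|>(2+\eta)\phi$, and so
$v\not\sim w$.
\end{proof}

Call the smallest high vertex of a heavy cluster its \emph{leader}. Distinct
heavy clusters have distinct leaders. So if a labeling of $V$ gives each vertex
of each heavy cluster the leader of that cluster as its label, then the label
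classes form a separating partition. The other labels do not matter.
Lemma~\ref{lem:steal} provides such a labeling at once, with the convention
$\min\emptyset=\infty$.

\begin{corollary}\label{cor:regions}
If $\OPT\le\phi$, the classes of the labeling
$\ell(w)=\min\{v: v\text{ is high and }v\sim w\}$ form a separating partition.
\end{corollary}

This already gives a $3$-approximation in polynomial time. Take $\eta=0$, use
these regions with any high vertex of each active region as its pivot, and keep
the best clustering over $\phi=0,\dots,n$.

\section{Efficient Algorithms for the Sequential and MPC Models}

The labeling $\ell$ compares all pairs of vertices. We first replace it by one
that compares only the ends of edges, and then make each comparison cheap.

\subsection{Computing the Regions Along Edges}

For $x,w\in V$, define
\begin{align*}
p(x)&=\min\{v\in N[x]: v\text{ is high and }v\sim x\},\\
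q(w)&=\text{the $(\phi+1)$-st smallest entry of the list }(p(x))_{x\in N[w]}.
\end{align*}
Entries are counted with multiplicity, and $q(w)=\infty$ if the list is too
short.

\begin{lemma}\label{lem:vote}
If $\OPT\le\phi$, the classes of the labeling $q$ form a separating partition.
\end{lemma}

\begin{proof}
Let $C$ be a heavy cluster with leader $u$, and let $w\in C$. We show that
$q(w)=u$. By Lemma~\ref{lem:steal}, every $x\in C$ has $p(x)\ge u$, with
equality if $x\in N[u]$. So the entries smaller than $u$ in the list of $w$
come from $N[w]\setminus C$, and there are at most $\phi$ of them. The number
of entries equal to $u$ is at least
\[
|N[u]\cap C\cap N[w]|\ \ge\ |N[u]|-|N[u]\setminus C|-|C\setminus N[w]|
\ >\ 3\phi-\phi-\phi=\phi .
\]
Thus the $(\phi+1)$-st smallest entry is $u$.
\end{proof}

Let $\cC(\phi)$ be the output of Algorithm~\ref{alg:main} when the regions are
the classes of $q$ and each pivot is the smallest high vertex of its region.
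This is a clustering for every $\phi$. By Lemma~\ref{lem:vote} and
Theorem~\ref{thm:cert},
\begin{equation}\label{eq:guess}
\OPT\le\phi\quad\Longrightarrow\quad\obj(\cC(\phi))\le(3+\eta)\phi .
\end{equation}

\subsection{Similarity by Random Projection}

We use the Johnson--Lindenstrauss lemma in the following form.

\begin{theorem}[Achlioptas~\cite{Ach03}]\label{thm:jl}
Fix $n$ points in $\mathbb R^n$, $0<\gamma<1$, and $\beta>0$. Let $A$ be a
$k\times n$ matrix of independent uniform $\pm1$ entries, where
$k\ge(4+2\beta)\ln n/(\gamma^2/2-\gamma^3/3)$. With probability at least
$1-n^{-\beta}$, every two of the points $z,z'$ satisfy
\[
(1-\gamma)\|z-z'\|^2\le\|Az-Az'\|^2/k\le(1+\gamma)\|z-z'\|^2 .
\]
\end{theorem}

Let $\eta>0$ and $\gamma=\eta/5$, and take $k=\Theta(\log n/\eta^2)$ large
enough. Write $a_x$ for column $x$ of $A$. The \emph{sketch} of $v$ is
$\sigma(v)=\sum_{x\in N[v]}a_x$.

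\begin{lemma}\label{lem:sketch}
W.h.p., for all $\phi$ simultaneously, the rule
\[
u\sim v\iff\|\sigma(u)-\sigma(v)\|^2/k\le2(1+\gamma)\phi
\]
defines a similarity relation.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:jl} to the indicator vectors of the sets $N[v]$. Their
images are the sketches, and their squared distances are the numbers
$|N[u]\sd N[v]|$. So $|N[u]\sd N[v]|\le2\phi$ implies $u\sim v$. In turn,
$u\sim v$ implies
$|N[u]\sd N[v]|\le2\phi(1+\gamma)/(1-\gamma)\le(2+\eta)\phi$.
\end{proof}

\subsection{Sequential and MPC Implementations}

Keep a record $(v,x)$ for every $v\in V$ and $x\in N[v]$. There are
$n+2m=O(m)$ records, and $(v,v)$ holds the data of vertex $v$. In a
\emph{grouping step}, each record has a key in $V\cup\{\infty\}$ and a one-word
value. It learns the sum, or a prescribed order statistic, of the values of all
records with its key. This includes copying one record's value to its whole
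group. A grouping step takes $O(m)$ sequential time, by bucketing and
linear-time selection~\cite{BFPRT73}. In the MPC model it takes $O(1/\delta)$
rounds and $O(m)$ total memory, by sorting and prefix sums.

\begin{lemma}\label{lem:steps}
(a) With $O(1)$ grouping steps for each of the $k$ coordinates, every record
$(v,x)$ can learn $\|\sigma(v)-\sigma(x)\|^2$.
(b) Once every record $(v,x)$ knows whether $v\sim x$, both $\cC(\phi)$ and
$\obj(\cC(\phi))$ can be computed in $O(1)$ grouping steps.
\end{lemma}

\begin{proof}
(a) Draw $a_x$ at $(x,x)$ and copy it to the records $(\cdot,x)$. Summing over
the records $(v,\cdot)$ gives $\sigma(v)$ to each of them. Then copy
$\sigma(x)$ from $(x,x)$ to the records $(\cdot,x)$.

(b) Count the records $(v,\cdot)$ to find $|N[v]|$, and hence the high
vertices. Then $p(v)$ and $q(v)$ are order statistics over the records
$(v,\cdot)$, each preceded by a copying step. Grouping the vertices by $q$
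tells each vertex $w$ the pivot $y$ of its region, if there is one. Vertex $w$
joins the cluster of $y$ if it is high, or if there is a record $(w,y)$ with
$w\sim y$. This gives $\cC=\cC(\phi)$. Finally, $|\cC_v|$ and $|N[v]\cap\cC_v|$
are counts, and $\obj(\cC)$ is the maximum over $v$ of
$|N[v]|+|\cC_v|-2|N[v]\cap\cC_v|$.
\end{proof}

\begin{proof}[Proof of Items 1 and 2 of Theorem~\ref{thm:main}]
Set $\eta=\epsilon/5$ and
\[
\Phi=\{0\}\cup\{\lfloor(1+\eta)^i\rfloor:0\le i\le\lceil\log_{1+\eta}n\rceil\}.
\]
Run Lemma~\ref{lem:steps}(a) once and Lemma~\ref{lem:steps}(b) for each
$\phi\in\Phi$. Return the clustering $\cC(\phi)$ with the least objective
value. Since $\OPT$ is an integer below $n$, some $\phi\in\Phi$ satisfies
$\OPT\le\phi\le(1+\eta)\OPT$. By Lemma~\ref{lem:sketch} and~\eqref{eq:guess},
w.h.p.\ the value returned is at most
$(3+\eta)(1+\eta)\OPT\le(3+\epsilon)\OPT$.

There are $O(k+|\Phi|)=O(\log n/\epsilon^2)$ grouping steps in all, which gives
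the sequential bound. In the MPC model, $O(k+|\Phi|)$ words fit on one machine,
so we can give each record that many words. We process all coordinates in
parallel, and then all guesses in parallel. This takes $O(1/\delta)$ rounds and
$O(m\log n/\epsilon^2)$ total memory.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Take $\eta=0$. For each $v$, mark $N[v]$ and scan $N[x]$ for every neighbor
$x$. This yields $|N[v]\sd N[x]|$ exactly for all edges in $O(mD)$ time. The
clustering into singletons shows that $\OPT\le D$. Run
Lemma~\ref{lem:steps}(b) for $\phi=0,\dots,D$ and return the best result.
By~\eqref{eq:guess}, its value is at most $3\,\OPT$.
\end{proof}

\section{Streaming Algorithm}

The sketches are easy to maintain in a stream, so we can compare all pairs and
use the regions of Corollary~\ref{cor:regions}. What we lack is the
neighborhood of a pivot. By Theorem~\ref{thm:cert}(b), any member of a heavy
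cluster can serve as its pivot, so a sample is enough.

\subsection{Storing the Neighborhoods of Enough Pivots}

The sampling below is that of Assadi and Wang~\cite{AW22}. We include a proof.

\begin{lemma}\label{lem:sample}
In one pass and $O(n\log n)$ space, one can w.h.p.\ find a set $Y\subseteq V$,
together with $N[y]$ for all $y\in Y$, such that $Y$ meets every cluster
$C\in\cC^*$ with $|C|\ge\OPT$.
\end{lemma}

\begin{proof}
Let $K=\lceil c\ln n\rceil$ for a large constant $c$. Each vertex $y$
independently draws $r(y)$ uniformly from $\{1,\dots,n\}$. It keeps a list of
the part of $N[y]$ seen so far, and discards the list for good once its length
exceeds $Kn/r(y)$. Let $Y$ be the set of vertices whose lists survive. A list
is still kept at length $t\le n$ with probability
$\min\{1,\lfloor Kn/t\rfloor/n\}$, which lies between $\min\{1,K/(2t)\}$ and
$K/t$.

After any fixed prefix of the stream, the $n$ stored lengths are independent,
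lie in $[0,n]$, and have mean at most $K$ each. By the Chernoff bound, their
sum exceeds $2Kn$ with probability at most $e^{-K/3}$. We abort if this
happens.

If $|C|\ge\OPT$, each $y\in C$ has $|N[y]|\le|C|+\OPT\le2|C|$. So the members
of $C$ enter $Y$ independently, each with probability at least
$\min\{1,K/(4|C|)\}$, and $Y$ misses $C$ with probability at most $e^{-K/4}$. A
union bound over at most $n^2$ prefixes and $n$ clusters completes the proof.
\end{proof}

\subsection{Implementation in the Streaming Model}

\begin{proof}[Proof of Item 3 of Theorem~\ref{thm:main}]
Set $\eta=\epsilon$. Draw the vectors $a_v$ and initialize $\sigma(v)=a_v$.
When an edge $uv$ arrives, add $a_u$ to $\sigma(v)$ and $a_v$ to $\sigma(u)$,
and update the two degrees. Run the procedure of Lemma~\ref{lem:sample} in the
same pass. All of this takes $O(n\log n/\epsilon^2)$ space.

After the pass, try $\phi=0,1,\dots,n$ in order. For each guess, form the
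regions of Corollary~\ref{cor:regions}, and for each active region $P$ look for
a vertex $y\in Y$ that certifies $S(P,y)$. Stop at the first guess for which
every active region has such a pivot, and output the result of
Algorithm~\ref{alg:main}. The regions, the sets $S(P,y)$, and the certificates
depend only on the degrees, the relation $\sim$, and the stored sets $N[y]$.
So this phase takes polynomial time and $O(n)$ further space.

Assume that the conclusions of Lemmas~\ref{lem:sketch} and~\ref{lem:sample}
hold, as they do w.h.p. For $\phi=\OPT$, every heavy cluster has more than
$2\,\OPT$ vertices by Lemma~\ref{lem:steal}, and so it meets $Y$. By
Corollary~\ref{cor:regions} and Theorem~\ref{thm:cert}(b), this guess would
succeed. The algorithm therefore stops at some $\phi\le\OPT$. By
Theorem~\ref{thm:cert}(a), its output has value at most
$(3+\epsilon)\phi\le(3+\epsilon)\OPT$.
\end{proof}

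\end{document}
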